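\documentclass[10pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,left=2.75cm,right=2.75cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\NM}{\mathsf{NM}}
\newcommand{\lk}{\mathsf{lk}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[The Leray bounds for non-matching complexes]{A short proof of the Leray bounds for complexes of graphs with bounded matching number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The {\em non-matching complex} $\NM_k(G)$ of a graph $G$ consists of the edge sets that contain no matching of size $k$. Holmsen and Lee proved that it is $(3k-3)$-Leray, and that the links of its non-empty faces have no homology in dimensions $3k-4$ and above. For bipartite $G$ their bounds are $2k-2$ and $2k-3$. We obtain all four bounds from one short argument, which uses the min-max formula for weighted matchings to partition the faces into intervals. It gives a stronger conclusion: $\NM_k(G)$ is $(3k-3)$-collapsible and the links of its non-empty faces are $(3k-4)$-collapsible, with $2k-2$ and $2k-3$ in the bipartite case.
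\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $G$ be a finite simple graph, identified with its set of edges. For $\sigma\subseteq G$, the {\em matching number} $\nu(\sigma)$ is the largest number of pairwise disjoint edges in $\sigma$. Deleting edges cannot increase this number, so
\[\NM_k(G)=\{\sigma\subseteq G:\nu(\sigma)<k\}\]
is a simplicial complex, called the {\em non-matching complex} of $G$. See Jonsson's book \cite{jonsson} for the topology of this and many other complexes of graphs.

Linusson, Shareshian and Welker \cite{lsw} determined its homotopy type for complete and complete bipartite graphs. It is a wedge of $(3k-4)$-spheres for $K_n$ with $n\geq 2k$, and a wedge of $(2k-3)$-spheres for $K_{r,s}$ with $r,s\geq k$. Holmsen and Lee \cite{hl} showed that no graph, respectively no bipartite graph, produces homology in a higher dimension. The purpose of this paper is to give a short proof of their results.

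\subsection{Main results}
The following are Theorems 1.1 and 1.2 of \cite{hl}. Homology is reduced, and the coefficients are arbitrary.

\begin{thm}[Holmsen--Lee]\label{leray}
For every graph $G$ and integer $k\geq 2$, we have $\tilde H_i(\NM_k(G))=0$ for all $i\geq 3k-3$. If $G$ is bipartite, this holds for all $i\geq 2k-2$.
\end{thm}

A complex is {\em $d$-Leray} if none of its induced subcomplexes has homology in dimension $d$ or above. An induced subcomplex of $\NM_k(G)$ is the non-matching complex of a subgraph. Thus Theorem \ref{leray} says that $\NM_k(G)$ is $(3k-3)$-Leray, and $(2k-2)$-Leray when $G$ is bipartite.

The {\em link} of a face $H$ of a complex $\K$ is $\lk_\K(H)=\{\sigma\setminus H: H\subseteq\sigma\in\K\}$. For links of non-empty faces, both bounds drop by one.

\begin{thm}[Holmsen--Lee]\label{link}
For every graph $G$, integer $k\geq 2$ and non-empty face $H$ of $\NM_k(G)$, we have $\tilde H_i(\lk_{\NM_k(G)}(H))=0$ for all $i\geq 3k-4$. If $G$ is bipartite, this holds for all $i\geq 2k-3$.
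\end{thm}

We prove both theorems in a stronger form. It uses Wegner's notion of a $d$-collapsible complex \cite{wegner}, recalled in Section \ref{collapsibility}. Such a complex has no homology in dimension $d$ or above.

\begin{thm}\label{main}
Let $G$ be a graph and $k\geq 2$ an integer. Set $d=2k-2$ if $G$ is bipartite, and $d=3k-3$ otherwise. Then $\NM_k(G)$ is $d$-collapsible, and the link of each of its non-empty faces is $(d-1)$-collapsible.
\end{thm}

The proof in \cite{hl} builds on \cite{lsw}. It sorts graphs by their Gallai--Edmonds decompositions, and constructs discrete Morse matchings on three auxiliary families of graphs, each by its own induction. Here we attach a linear program to each face and sort the faces by its optimal solution. The faces with a given solution form an interval, whose smallest member has one edge for each non-zero coordinate of the solution. These coordinates belong to at most $2(k-1)$ vertices and at most $k-1$ larger odd sets, and the latter do not occur for bipartite graphs. The only result we use without proof is the classical min-max formula for weighted matchings.

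The closest earlier argument is due to Aharoni, Holzman and Jiang \cite{ahj}. They combined Wegner's sweeping method with linear programming duality and perturbed weights to collapse complexes of bounded {\em fractional} matching number. In particular, they proved that $\NM_k(G)$ is $(2k-2)$-collapsible for bipartite $G$. Briggs and Kim \cite{bk} extended the method to intersections of matroid polytopes. We follow the same plan, with two additions. To reach non-bipartite graphs, we use Edmonds' odd sets and a tie-breaking rule that leaves few of them in the solution. To reach the links, we modify the linear program so that arbitrary positive edge weights describe the same complex. We can then make one edge of $H$ so heavy that its constraint is always tight, and this saves the extra dimension.

\subsection{Applications}
A set of edges is {\em rainbow} for edge sets $E_1,\dots,E_m\subseteq G$ if its members can be chosen from sets $E_i$ with distinct indices. Let $d$ be as in Theorem \ref{main}. From Theorem \ref{link} and a theorem of Holmsen \cite{holmsen}, it is deduced in \cite[Section 8]{hl} that any $d+1$ non-empty edge sets with $\nu(E_i\cup E_j)\geq k$ for all $i\neq j$ have a rainbow matching of size $k$. We do not repeat that deduction. However, our argument gives the following well-known special case in a few lines, without topology. It is due to Drisko \cite{drisko} and Aharoni and Berger \cite{ab} for bipartite graphs, and to Aharoni, Berger, Chudnovsky, Howard and Seymour \cite{abchs} in general.

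\begin{cor}\label{rainbow}
If $E_1,\dots,E_{d+1}\subseteq G$ and $\nu(E_i)\geq k$ for every $i$, then there is a rainbow matching of size $k$.
\end{cor}

\subsection{Outline of paper}
Section \ref{prelim} recalls collapsibility and the min-max formula. In Section \ref{polyhedra} we set up the linear programs and state two propositions about them. These yield Theorems \ref{leray}--\ref{main} in Section \ref{proof main}, and are proved in Sections \ref{proof sparse} and \ref{proof interval}. Corollary \ref{rainbow} is proved in Section \ref{application}, and Section \ref{final} has some closing remarks.

\subsection{Notation}
From now on $G$, $k$ and $d$ are as in Theorem \ref{main}, and $V$ is the vertex set of $G$. We assume that $G$ has an edge, since otherwise $\NM_k(G)=\{\emptyset\}$ and the theorems are trivial. For sets $B\subseteq T$, the {\em interval} $[B,T]$ is $\{\tau: B\subseteq\tau\subseteq T\}$. Given edge weights $w_e$, we write $w(M)=\sum_{e\in M}w_e$. The set of indices of the non-zero coordinates of a vector $y$ is denoted by $\supp y$.

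\section{Preliminaries}\label{prelim}

\subsection{Collapsibility}\label{collapsibility}
A simplicial complex $\K$ is {\em $r$-collapsible} if there is a chain of subcomplexes
\[\K_0\subset\K_1\subset\dots\subset\K_m=\K,\]
where $\K_0$ has no faces at all and each $\K_j\setminus\K_{j-1}$ is an interval $[B_j,T_j]$ with $|B_j|\leq r$. This is the usual definition read backwards: $T_j$ is the only maximal face of $\K_j$ containing $B_j$, and $\K_{j-1}$ results from deleting the faces that contain $B_j$.

\begin{lemma}[Wegner \cite{wegner}]\label{homology}
If $\K$ is $r$-collapsible, then $\tilde H_i(\K)=0$ for all $i\geq r$.
\end{lemma}

\begin{proof}
The quotient of the augmented chain complexes of $\K_j$ and $\K_{j-1}$ is generated by $[B_j,T_j]$. If $B_j=T_j$, it is concentrated in dimension $|B_j|-1<r$. Otherwise it is a shift of the augmented chain complex of the simplex on $T_j\setminus B_j$, so it is exact. In both cases it has no homology in dimensions $i\geq r$, and the long exact sequence gives the lemma by induction on $j$.
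\end{proof}

\subsection{Weighted matchings}
If $G$ is bipartite, let $\OO$ be the family of one-element subsets of $V$. Otherwise let $\OO$ be the family of all subsets of $V$ of odd size. Call $S\in\OO$ {\em large} if $|S|\geq 3$.
\begin{itemize}
\item A singleton $S=\{v\}$ {\em covers} the edges incident with $v$, and has {\em capacity} $c_S=1$.
\item A large set $S$ {\em covers} the edges with both ends in $S$, and has {\em capacity} $c_S=(|S|-1)/2$.
\end{itemize}
Thus $S$ covers at most $c_S$ edges of any matching. For $y\in\R^{\OO}$ and $e\in G$, set
\[c(y)=\sum_{S\in\OO}c_Sy_S \qquad\text{and}\qquad y(e)=\sum_{S\text{ covers }e}y_S.\]
The following formula is due to Egerv\'ary \cite{egervary} for bipartite graphs and to Edmonds \cite{edmonds} in general. See also \cite[Chapters 17 and 25]{schrijver}.

\begin{thm}\label{minmax}
Let $\sigma\subseteq G$, and let $u_e\geq 0$ be a real weight for each $e\in\sigma$. Then
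\[\max\{u(M): M\subseteq\sigma\text{ is a matching}\}=\min\{c(y): y\in\R^{\OO}_{\geq 0},\ y(e)\geq u_e\text{ for all }e\in\sigma\}.\]
\end{thm}

\section{A family of polyhedra}\label{polyhedra}

Fix any edge $e_0\in G$. Choose positive weights $w_e$, $e\in G$, which are linearly independent over $\mathbb{Q}$. After multiplying $w_{e_0}$ by a large integer, we may assume that
\begin{equation}\label{heavy}
w_{e_0}>k\cdot w(G\setminus\{e_0\}).
\end{equation}
For $e\in G$ and $\sigma\subseteq G$, define a linear form and a polyhedron by
\[\ell_e(y)=y(e)-\frac{c(y)}{k},\qquad P(\sigma)=\{y\in\R^{\OO}_{\geq 0}:\ell_e(y)\geq w_e\text{ for all }e\in\sigma\}.\]
The edges whose constraints are tight at $y$, and those whose constraints are satisfied, form the sets
\[B(y)=\{e\in G:\ell_e(y)=w_e\}\qquad\text{and}\qquad T(y)=\{e\in G:\ell_e(y)\geq w_e\}.\]

We minimize $c$ on $P(\sigma)$ and break ties as follows. List $\OO$ as $S_1,\dots,S_N$, starting with the singletons and continuing with the large sets in order of non-increasing size. Write $y\prec y'$ if
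\[(c(y),-y_{S_1},\dots,-y_{S_N})\]
is lexicographically smaller than the corresponding vector for $y'$. This is a total order on $\R^{\OO}$, preserved by translations and by multiplication by positive numbers. The sublevel sets of $c$ on $P(\sigma)$ are compact, so a non-empty $P(\sigma)$ has a least point in this order. We denote it by $y^\sigma$.

\begin{prop}\label{sparse}
The polyhedron $P(\sigma)$ is non-empty if and only if $\sigma\in\NM_k(G)$. In that case:
\begin{enumerate}
\item[(a)] if $e_0\in\sigma$, then $e_0\in B(y^\sigma)$;
\item[(b)] $|\supp y^\sigma|\leq d$.
\end{enumerate}
\end{prop}

\begin{prop}\label{interval}
Suppose $P(\sigma)\neq\emptyset$, and let $y=y^\sigma$. Then $|B(y)|=|\supp y|$. Moreover, for $\tau\subseteq G$, the point $y$ is the least point of $P(\tau)$ if and only if $\tau\in[B(y),T(y)]$.
\end{prop}

\section{Proof of Theorems \ref{leray}, \ref{link} and \ref{main}}\label{proof main}

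By Lemma \ref{homology} it suffices to prove Theorem \ref{main}. Let $H$ be a face of $\NM_k(G)$, and let $\LL$ be its link. We allow $H=\emptyset$, in which case $\LL=\NM_k(G)$. If $H\neq\emptyset$, choose the edge $e_0$ of Section \ref{polyhedra} in $H$.

Let $p_1\prec\dots\prec p_m$ be the distinct points of the form $y^{\tau\cup H}$ with $\tau\in\LL$. Let $\LL_0$ have no faces, and for $1\leq j\leq m$ set
\[\LL_j=\{\tau\in\LL: y^{\tau\cup H}\preceq p_j\}.\]
Deleting edges from $\tau$ can only enlarge $P(\tau\cup H)$, so each $\LL_j$ is a subcomplex of $\LL_m=\LL$.

By Proposition \ref{sparse}, a set $\tau\subseteq G\setminus H$ lies in $\LL_j\setminus\LL_{j-1}$ exactly when $p_j$ is the least point of $P(\tau\cup H)$. Since $H\subseteq T(p_j)$, Proposition \ref{interval} gives
\[\LL_j\setminus\LL_{j-1}=[B(p_j)\setminus H,\ T(p_j)\setminus H].\]
The two propositions also give $|B(p_j)|=|\supp p_j|\leq d$, so $\LL$ is $d$-collapsible. If $H\neq\emptyset$, then $e_0\in B(p_j)\cap H$ by Proposition \ref{sparse}(a). Hence $|B(p_j)\setminus H|\leq d-1$, and $\LL$ is $(d-1)$-collapsible. \qed

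\section{Proof of Proposition \ref{sparse}}\label{proof sparse}

\subsection*{Feasibility}
For every $y\in P(\sigma)$ and every matching $M\subseteq\sigma$ we have
\begin{equation}\label{weak}
c(y)\ \geq\ \sum_{e\in M}y(e)\ \geq\ w(M)+\frac{|M|}{k}\,c(y),
\end{equation}
where the first inequality holds because each $S$ covers at most $c_S$ edges of $M$. The weights are positive, so \eqref{weak} rules out $|M|=k$. Thus $P(\sigma)\neq\emptyset$ implies $\nu(\sigma)<k$.

Conversely, suppose $\nu(\sigma)<k$. Fix a matching $M\subseteq\sigma$ that maximizes
\[\frac{w(M)}{k-|M|},\]
and let $\lambda\geq 0$ be the maximum value. Every matching $M'\subseteq\sigma$ satisfies $w(M')+\lambda|M'|\leq k\lambda$, with equality for $M'=M$. Theorem \ref{minmax}, applied to $u_e=w_e+\lambda$, gives a vector $y\geq 0$ with $c(y)=k\lambda$ and $y(e)\geq w_e+\lambda$ for all $e\in\sigma$. This vector lies in $P(\sigma)$.

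\subsection*{Tight edges}
From now on let $y=y^\sigma$. We have just seen that $c(y)\leq k\lambda$, which is equivalent to $c(y)\leq w(M)+\frac{|M|}{k}c(y)$. So both inequalities in \eqref{weak} are equalities. This means that
\begin{equation}\label{slack}
M\subseteq B(y),\quad\text{and every $S\in\supp y$ covers exactly $c_S$ edges of $M$.}
\end{equation}
If $e_0\in\sigma$, then comparing $M$ with the matching $\{e_0\}$ gives $w(M)\geq\lambda\geq w_{e_0}/(k-1)$. By \eqref{heavy} this forces $e_0\in M$, and (a) follows from \eqref{slack}.

\subsection*{The support}
By \eqref{slack}, every singleton in $\supp y$ is an end of an edge of $M$, so there are at most $2|M|\leq 2k-2$ of them. This proves (b) for bipartite $G$. In general, let $\mathcal{F}$ be the family of large sets in $\supp y$. It remains to show that $|\mathcal{F}|\leq|M|$, for then $|\supp y|\leq 3|M|\leq 3k-3$. We use the standard uncrossing of odd sets (compare \cite{cm} and \cite[Chapter 25]{schrijver}).

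\begin{claim}\label{laminar}
Any two members of $\mathcal{F}$ are disjoint or nested.
\end{claim}

\begin{proof}
Suppose $R,S\in\mathcal{F}$ are neither, and let $\varepsilon=\min\{y_R,y_S\}$. Obtain $y'$ from $y$ by subtracting $\varepsilon$ at $R$ and at $S$, and adding $\varepsilon$ at each of the following sets:
\begin{itemize}
\item if $|R\cap S|$ is odd, the large sets among $R\cup S$ and $R\cap S$;
\item if $|R\cap S|$ is even, the large sets among $R\setminus S$ and $S\setminus R$, and all singletons contained in $R\cap S$.
\end{itemize}
In either case the capacities of the listed sets add up to $(|R|+|S|-2)/2=c_R+c_S$, so $c(y')=c(y)$. An edge inside $R$ or $S$ is covered by at least one listed set, and an edge inside both is covered by two. Hence $y'(e)\geq y(e)$ for all $e$, and $y'\in P(\sigma)$. The first coordinate that changes is that of $R\cup S$ in the odd case, and that of a singleton in the even case. It increases, so $y'\prec y$, a contradiction.
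\end{proof}

Let $S\in\mathcal{F}$, and let $R_1,\dots,R_t$ be the maximal members of $\mathcal{F}$ properly contained in $S$. They are disjoint by Claim \ref{laminar}, and
\[\sum_{i=1}^t(|R_i|-1)<|S|-1.\]
Indeed, this is clear for $t\leq 1$, and for $t\geq 2$ the left side is at most $|S|-t$. By \eqref{slack}, some edge of $M$ therefore lies inside $S$ but inside no $R_i$. By Claim \ref{laminar}, $S$ is the smallest member of $\mathcal{F}$ containing that edge. Distinct sets $S$ thus give distinct edges of $M$, and $|\mathcal{F}|\leq|M|$. \qed

\section{Proof of Proposition \ref{interval}}\label{proof interval}

This is the usual argument that a generic linear program has a unique optimal basis. Let $s=|\supp y|$. For $e\in B(y)$, the weight $w_e=\ell_e(y)$ is a rational linear combination of the $s$ non-zero coordinates of $y$. The weights are linearly independent over $\mathbb{Q}$, so $|B(y)|\leq s$.

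Suppose $y$ is the least point of $P(\tau)$. Then $\tau\subseteq T(y)$. If $|B(y)\cap\tau|<s$, there is a vector $z\neq 0$ with $\supp z\subseteq\supp y$ and $\ell_e(z)=0$ for all $e\in B(y)\cap\tau$. For small $\varepsilon>0$ both points $y\pm\varepsilon z$ lie in $P(\tau)$, and one of them precedes $y$, which is impossible. Hence
\[s\leq|B(y)\cap\tau|\leq|B(y)|\leq s,\]
and so $B(y)\subseteq\tau$. The case $\tau=\sigma$ also shows that $|B(y)|=s$.

Conversely, suppose $B(y)\subseteq\tau\subseteq T(y)$, so that $y\in P(\tau)$. If some $y'\in P(\tau)$ precedes $y$, then so does $y+\varepsilon(y'-y)$ for every $\varepsilon>0$. For small $\varepsilon$ this point lies in $P(\sigma)$: non-negativity and the constraints of $B(y)$ hold by convexity, and the constraints of $\sigma\setminus B(y)$ are strict at $y$. This contradicts $y=y^\sigma$. \qed

\section{Application to rainbow matchings}\label{application}

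The argument below is the familiar extremal proof of the colorful Helly theorem (compare \cite{km}).

\begin{proof}[Proof of Corollary \ref{rainbow}]
Suppose that every rainbow set is a face of $\NM_k(G)$. Choose a rainbow set $\sigma$ for which $y=y^\sigma$ is greatest. By Propositions \ref{sparse} and \ref{interval}, the set $B=B(y)$ is contained in $\sigma$ and has at most $d$ edges. So it is rainbow and leaves some $E_i$ unused. As $T(y)$ is a face and $E_i$ is not, there is an edge $e\in E_i\setminus T(y)$. Now $B\cup\{e\}$ is rainbow, and $y\notin P(B\cup\{e\})\subseteq P(B)$. Thus $y^{B\cup\{e\}}\succ y^B=y$, contrary to the choice of $\sigma$.
\end{proof}

\section{Final Remarks}\label{final}

The bounds in Theorem \ref{main} are best possible. By \cite{lsw}, there are graphs with $\tilde H_{d-1}(\NM_k(G))\neq 0$, both in the general and in the bipartite case. If $G$ is a minimal such graph and $e\in G$, then the Mayer--Vietoris sequence shows that the link of $\{e\}$ has non-zero homology in dimension $d-2$.

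The proof uses matchings only through Proposition \ref{sparse}. It would be interesting to know which other packing problems have dual solutions sparse enough to give sharp Leray bounds in the same way.

\begin{thebibliography}{ABCHS19}

\bibitem[AB09]{ab}
R.~Aharoni and E.~Berger, Rainbow matchings in $r$-partite $r$-graphs, {\em Electron. J. Combin.} 16 (2009), R119.

\bibitem[ABCHS19]{abchs}
R.~Aharoni, E.~Berger, M.~Chudnovsky, D.~Howard and P.~Seymour, Large rainbow matchings in general graphs, {\em European J. Combin.} 79 (2019), 222--227.

\bibitem[AHJ19]{ahj}
R.~Aharoni, R.~Holzman and Z.~Jiang, Rainbow fractional matchings, {\em Combinatorica} 39 (2019), 1191--1202.

\bibitem[BK19]{bk}
J.~Briggs and M.~Kim, Choice functions in the intersection of matroids, arXiv:1905.00043.

\bibitem[CM78]{cm}
W.~H. Cunningham and A.~B. Marsh, A primal algorithm for optimum matching, {\em Math. Programming Stud.} 8 (1978), 50--72.

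\bibitem[Dri98]{drisko}
A.~A. Drisko, Transversals in row-Latin rectangles, {\em J. Combin. Theory Ser. A} 84 (1998), 181--195.

\bibitem[Edm65]{edmonds}
J.~Edmonds, Maximum matching and a polyhedron with $0,1$-vertices, {\em J. Res. Nat. Bur. Standards} 69B (1965), 125--130.

\bibitem[Ege31]{egervary}
J.~Egerv\'ary, Matrixok kombinatorius tulajdons\'agair\'ol, {\em Mat. Fiz. Lapok} 38 (1931), 16--28.

\bibitem[HL22]{hl}
A.~F. Holmsen and S.~Lee, Leray numbers of complexes of graphs with bounded matching number, {\em J. Combin. Theory Ser. A} 189 (2022), 105618; arXiv:2003.11270.

\bibitem[Hol16]{holmsen}
A.~F. Holmsen, The intersection of a matroid and an oriented matroid, {\em Adv. Math.} 290 (2016), 1--14.

\bibitem[Jon08]{jonsson}
J.~Jonsson, {\em Simplicial Complexes of Graphs}, Lecture Notes in Math. 1928, Springer, 2008.

\bibitem[KM05]{km}
G.~Kalai and R.~Meshulam, A topological colorful Helly theorem, {\em Adv. Math.} 191 (2005), 305--311.

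\bibitem[LSW08]{lsw}
S.~Linusson, J.~Shareshian and V.~Welker, Complexes of graphs with bounded matching size, {\em J. Algebraic Combin.} 27 (2008), 331--349.

\bibitem[Sch03]{schrijver}
A.~Schrijver, {\em Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem[Weg75]{wegner}
G.~Wegner, $d$-collapsing and nerves of families of convex sets, {\em Arch. Math. (Basel)} 26 (1975), 317--321.

\end{thebibliography}

\end{document}
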